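\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[A Monotonicity Formula for the Riccati Flow]{A Monotonicity Formula for the
Riccati Flow with Applications to the $T$-Method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Def.}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathfrak{D}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the $T$-method of Finster and Smoller, which
encloses solutions of the Riccati equation with a complex potential in explicit disks.
The proof exhibits a Hermitian form which is monotone along every solution of the
underlying Sturm-Liouville equation. No distinction of cases according to the sign of the
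determinator is needed. We also find that the differential inequality for~$T$ is necessary
for the invariance of the disks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
After separation of variables, the Teukolsky equation for waves around a rotating black hole
leads to Sturm-Liouville equations
\begin{equation} \label{SL}
\phi'' = V \phi
\end{equation}
with a complex potential~$V$. Their solutions can be approximated by WKB waves and by special
functions, and the task is to control the error. Finster and Smoller~\cite{refined} do so
by confining~$y=\phi'/\phi$, which solves the Riccati equation
\begin{equation} \label{riccati}
y' = V - y^2 \:,
\end{equation}
to a moving disk in the complex plane. Their main general result is the
{\em{$T$-method}} \cite[Theorems~3.2 and~3.3]{refined}, which produces such disks from any solution
of one scalar differential inequality. The estimates of~\cite{refined} enter the spectral analysis
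of the angular Teukolsky operator~\cite{spectral} and the work~\cite{stable} on the linear stability of
the Kerr geometry.

Invariant disks of this kind were introduced for real potentials in~\cite{angular, decay} and
for complex potentials in~\cite{invariant}. The existing proof of the $T$-method has three stages.
First, a criterion for invariance is obtained by differentiating the distance from~$y$ to the center at
a first exit point, and by enlarging the radius to allow for non-strict
inequalities~\cite[Lemma~3.1]{invariant}. Next, two families of disks satisfying the criterion are
constructed, each subject to a sign condition on a function called the
determinator~\cite[Theorem~3.3]{invariant}. Finally, the two families are merged into one differential
equation for~$T$, which is relaxed to an inequality~\cite[Theorem~3.2]{refined}.
The later accounts~\cite{outline, lectures} start from the same criterion, and we know of no other proof.

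Here we work with the linear equation~\eqref{SL} instead. We describe a disk by its highest and
lowest points~$m_\pm$. By Thales' theorem, $\phi'/\phi$ lies in the disk precisely when
\[ Q := \re \Big( (\phi' - m_+ \phi)\, \overline{(\phi' - m_- \phi)} \Big) \leq 0 \:. \]
Our observation is that, with~$R$ the radius, the derivative of~$Q/R$ is a linear combination of two
absolute squares, and that the inequality for~$T$ says exactly that both coefficients are
non-positive. Thus~$Q/R$ cannot increase. For disks of positive radius this is the whole proof, and
disks which degenerate to a point are covered by continuity. There is no exit point to
analyze, no switching between families of disks, and no passage from an equation to an inequality.
The absence of poles of~$y$ is read off from the sign of~$Q$ as well.

The idea of controlling a disk by a monotone Hermitian form is classical. It underlies Weyl's nested
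circles~\cite{weyl} and their extension to complex potentials by Sims~\cite{sims}
(see also~\cite[Section~8]{DG}, and~\cite{grigorian} for related positivity arguments for matrix
Riccati equations). The ansatz for the disks and the use of the heights of~$m_\pm$ are taken
from~\cite{angular, invariant}. Moreover, our sign condition on the two coefficients
is equivalent to the criterion of~\cite{invariant} for the disks considered here.
What we add is the identity of Lemma~\ref{lemmaQ} and the resulting direct proof.
It uses only existence, uniqueness and continuous dependence for linear ODEs.

Section~\ref{secsetup} fixes the notation, and Section~\ref{secmono} contains the monotonicity formula.
We then deduce all three theorems of~\cite{refined}: Theorems~3.2 and~3.3 of that paper in
Section~\ref{secT}, and its Theorem~3.1, which is no longer needed for the $T$-method, in
Section~\ref{secsign}. The $\kappa$-method and the estimates for particular potentials
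in~\cite{refined} are not revisited.

\section{Disks and the Riccati Flow with a Complex Potential} \label{secsetup}
Let~$V$ be a continuous complex function on an interval~$I \subset \R$. We consider closed disks with
radius~$R(u)$ and center
\[ m(u) = \alpha(u) + i \beta(u) \:, \qquad u \in I \:, \]
where~$\alpha$, $\beta$ and~$R$ are real and~$\alpha \in C^1(I)$. The disks are called {\em{invariant}} if for
every~$u_0 \in I$, each solution of~\eqref{riccati} with~$|y-m| \leq R$ at~$u_0$ exists and satisfies this
inequality for all~$u \geq u_0$ in~$I$. As in~\cite{refined}, we set
\begin{equation} \label{Udef}
U = \re V - \alpha^2 - \alpha' \:, \qquad \sigma(u) = \exp \Big( \int^u 2 \alpha \Big) \:,
\end{equation}
and define the {\em{determinator}} by
\begin{equation} \label{Ddef}
\D = 2 \alpha U + \frac{U'}{2} + \beta \im V \:.
\end{equation}
Whenever one of the functions~$\beta$, $R$, $U$ or~$T$ is differentiated, it is only required to be locally
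absolutely continuous, and the resulting relations are meant almost everywhere.

The highest and the lowest point of the disk are
\[ m_\pm = \alpha + i \beta_\pm \qquad \text{with} \qquad \beta_\pm = \beta \pm R \:. \]
All the disks in~\cite{refined} obey the constraint
\begin{equation} \label{constraint}
\beta_+\, \beta_- = -U \:.
\end{equation}
A solution of~\eqref{riccati} passing through~$m_\pm$ has vertical velocity~$\im V - 2 \alpha \beta_\pm$.
Hence the vertical velocities of the points~$m_\pm$ relative to the flow are
\begin{equation} \label{deltadef}
\delta_\pm := \beta_\pm' + 2 \alpha \beta_\pm - \im V \:.
\end{equation}
Their difference is
\begin{equation} \label{difference}
\delta_+ - \delta_- = 2 R' + 4 \alpha R = \frac{2}{\sigma}\: (\sigma R)' \:.
\end{equation}

\section{Invariant Disk Estimates}
\subsection{A Monotonicity Formula} \label{secmono}
To a solution~$\phi$ of~\eqref{SL} we associate the functions
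\begin{equation} \label{Qdef}
f_\pm = \phi' - m_\pm \phi \qquad \text{and} \qquad
Q = \re \big( f_+ \overline{f_-} \big) = |\phi' - m \phi|^2 - R^2\, |\phi|^2 \:.
\end{equation}

\begin{Lemma} \label{lemmaQ}
If~\eqref{constraint} holds, then
\begin{equation} \label{mono}
2 \,\big( R\, Q' - R'\, Q \big) = \delta_- \,|f_+|^2 - \delta_+ \,|f_-|^2 \:.
\end{equation}
\end{Lemma}
\begin{proof}
By~\eqref{Udef} and~\eqref{constraint}, we have~$\re V - \alpha' = \alpha^2 - \beta_+ \beta_-$. Therefore
\begin{align*}
f_\pm' = (V - m_\pm')\, \phi - m_\pm \phi'
&= \big( \alpha^2 - \beta_+ \beta_- + 2 i \alpha \beta_\pm - i \delta_\pm \big)\, \phi
- (\alpha + i \beta_\pm)\, \phi' \\
&= -\alpha f_\pm - i \beta_\pm f_\mp - i \delta_\pm \phi \:.
\end{align*}
In~$Q' = \re ( f_+' \overline{f_-} + f_-' \overline{f_+} )$ the terms~$-i \beta_\pm |f_\mp|^2$ are imaginary
and drop out, leaving
\[ Q' = -2 \alpha Q - \delta_+ \re \big( i \phi \overline{f_-} \big)
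- \delta_- \re \big( i \phi \overline{f_+} \big) \:. \]
We multiply by~$2R$ and insert~$2 i R \phi = f_- - f_+$ to obtain
\[ 2 R\, Q' = (\delta_+ - \delta_- - 4 \alpha R)\, Q - \delta_+ \,|f_-|^2 + \delta_- \,|f_+|^2 \:. \]
By~\eqref{difference}, the coefficient of~$Q$ is~$2R'$.
\end{proof}

Invariance can thus be tested at the two points~$m_\pm$.

\begin{Prp} \label{prpdisk}
Suppose that~$R \geq 0$, that~\eqref{constraint} holds, and that
\begin{equation} \label{signs}
\delta_- \leq 0 \leq \delta_+ \:.
\end{equation}
Then the disks are invariant.
\end{Prp}
\begin{proof}
Given~$y(u_0)$ in the disk at~$u_0$, let~$\phi$ be the solution of~\eqref{SL} on~$I$ with~$\phi(u_0)=1$
and~$\phi'(u_0) = y(u_0)$. Then~$Q(u_0) \leq 0$. If~$R>0$ on~$I$, then~$(Q/R)' \leq 0$
by~\eqref{mono} and~\eqref{signs}, and so
\begin{equation} \label{Qneg}
Q(u) \leq 0 \qquad \text{for all~$u \geq u_0$} \:.
\end{equation}
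If~$R$ has zeros, we keep~$\alpha$, $\beta_-$ and the initial data fixed and replace
\[ \beta_+ \rightarrow \beta_+ + \frac{\varepsilon}{\sigma} \:, \qquad
V \rightarrow V - \frac{\varepsilon \beta_-}{\sigma} \qquad \text{with~$\varepsilon>0$} \:. \]
This preserves~\eqref{constraint} and leaves~$\delta_\pm$ unchanged. The new disks have positive
radius and contain the old ones, so that~\eqref{Qneg} holds for them. Since the solution of the linear
equation~\eqref{SL} and its derivative depend continuously on~$\varepsilon$, we
recover~\eqref{Qneg} as~$\varepsilon \searrow 0$.

At a zero of the non-trivial solution~$\phi$ we would have~$Q = |\phi'|^2>0$. Hence~$y = \phi'/\phi$ exists
for all~$u \geq u_0$, and dividing~\eqref{Qneg} by~$|\phi|^2$ gives~$|y-m| \leq R$.
\end{proof}

The condition~\eqref{signs} is also necessary. Namely, if the disks are invariant, then for the solution
with~$y(u_0) = m_\pm(u_0)$, the function~$\pm (\beta_\pm - \im y)$ vanishes at~$u_0$ and is non-negative
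afterwards, and its derivative at~$u_0$ is~$\pm \delta_\pm(u_0)$. For comparison, in the notation
of~\cite[Lemma~3.1]{invariant} one has~$2\, \delta R = \delta_+ - \delta_-$
and~$2\, \delta m = i (\delta_+ + \delta_-)$, so that~\eqref{signs} amounts to the
condition~$\delta R \geq |\delta m|$ imposed there.

\subsection{The $T$-Method} \label{secT}
For negative~$U$, we can solve the constraint~\eqref{constraint} by~$\beta_\pm = \sqrt{|U|}\; T^{\pm 1}$.
Writing out~\eqref{signs} for this choice gives~\cite[Theorem~3.2]{refined}.

\begin{Thm} \label{thmT}
Let~$U<0$, and let~$T \geq 1$ be a function on~$I$. Set
\begin{equation} \label{ansatz}
\beta = \frac{\sqrt{|U|}}{2} \left( T + \frac{1}{T} \right) , \qquad
R = \frac{\sqrt{|U|}}{2} \left( T - \frac{1}{T} \right) .
\end{equation}
The disks with center~$\alpha + i \beta$ and radius~$R$ are invariant if and only if
\begin{equation} \label{Tineq}
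\frac{T'}{T} \geq \left| \frac{\D}{U} \right| - \frac{\im V}{\sqrt{|U|}}\: \frac{T^2-1}{2\,T} \:.
\end{equation}
\end{Thm}
\begin{proof}
We insert~$\beta_\pm = \sqrt{|U|}\; T^{\pm 1}$ into~\eqref{deltadef} and compare with~\eqref{Ddef}:
\begin{align}
\frac{\delta_\pm}{\beta_\pm}
&= \pm \frac{T'}{T} + \frac{U'}{2U} + 2 \alpha - \frac{\im V}{\sqrt{|U|}}\; T^{\mp 1} \label{deltaT} \\
&= \frac{\D}{U} \pm \bigg( \frac{T'}{T} + \frac{\im V}{\sqrt{|U|}}\: \frac{T^2-1}{2\,T} \bigg) \:. \notag
\end{align}
As~$\beta_\pm>0$, the conditions~\eqref{Tineq} and~\eqref{signs} are equivalent. Now apply
Proposition~\ref{prpdisk} and, for the converse, the observation following it.
\end{proof}

In the applications, $\alpha$ is the real part of a solution~$\tilde{y} = \alpha + i \tilde{\beta}$
of a Riccati equation $\tilde{y}' = \tilde{V} - \tilde{y}^2$, whose continuous potential~$\tilde{V}$
approximates~$V$. The real and imaginary parts of this equation state that
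\begin{equation} \label{tilde}
U = \re (V - \tilde{V}) - \tilde{\beta}^2 \:, \qquad
\tilde{\beta}' + 2 \alpha \tilde{\beta} = \im \tilde{V} \:.
\end{equation}
In this setting~$T$ can be obtained by integration, which is the content
of~\cite[Theorem~3.3]{refined}. It is understood that the expressions in the statement are
defined, i.e.\ that~$\sqrt{|U|} + \tilde{\beta} \neq 0$ and that~$E_4$ is locally integrable.

\begin{Thm} \label{thmE}
Let~$U<0$. For a real function~$g$, set
\begin{align*}
E_1 &= \frac{4 \alpha \re (V-\tilde{V}) + \re (V-\tilde{V})'}{2\, |U|} \:, &
E_2 &= \frac{\tilde{\beta}}{|U|}\, \im (V-\tilde{V}) \:, \\
E_3 &= -\frac{\im V}{|U|}\: \frac{\re (V-\tilde{V})}{\sqrt{|U|} + \tilde{\beta}} \:, &
E_4 &= \frac{|\im V|}{\sqrt{|U|}}\; g \:,
\end{align*}
and let~$\log T$ be a primitive of~$|E_1+E_2+E_3| + E_4$. If
\begin{equation} \label{gcond}
g \geq -\frac{T-1}{T} \quad \text{where~$\im V \geq 0$} \:, \qquad
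g \geq T-1 \quad \text{where~$\im V < 0$} \:,
\end{equation}
then the disks given by~\eqref{ansatz} are invariant.
\end{Thm}
\begin{proof}
Put~$S = E_1+E_2+E_3$. The first equation in~\eqref{tilde} shows
that $|U|\, E_3 = (\sqrt{|U|} - \tilde{\beta}) \im V$. Using both equations, we find
\[ \frac{U'}{2} + 2 \alpha U = |U|\, E_1 - \tilde{\beta} \im \tilde{V} = |U|\, S - \sqrt{|U|}\, \im V \:. \]
Dividing by~$U = -|U|$ and substituting into~\eqref{deltaT} gives
\[ \pm \frac{\delta_\pm}{\beta_\pm} = \big( |S| \mp S \big)
+ \frac{g\, |\im V| + \tau_\pm \im V}{\sqrt{|U|}} \:, \qquad
\tau_+ := \frac{T-1}{T} \:, \quad \tau_- := T-1 \:. \]
Since~$\tau_+ \leq \tau_-$ for every~$T>0$, the numerator is non-negative by~\eqref{gcond}.
This proves~\eqref{signs}. If the disk at~$u_0$ is non-empty, then~$R(u_0) \geq 0$, and~\eqref{difference}
shows that~$R$ stays non-negative. Thus Proposition~\ref{prpdisk} applies on~$I \cap [u_0, \infty)$.
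\end{proof}

\subsection{Estimates Involving the Sign of the Determinator} \label{secsign}
The two families of disks on which the earlier proof was built are those for which one of the
inequalities in~\eqref{signs} is an equality. This gives~\cite[Theorem~3.1]{refined}, where~$U$ may have
either sign.

\begin{Thm} \label{thmAB}
Suppose that~$R \geq 0$ and~$R^2 - \beta^2 = U$. The disks are invariant if one of the following holds
on~$I$:
\begin{itemize}
\item[{\bf{(A)}}] The function~$R - \beta = -\sigma^{-1} \int^u \sigma \im V$ has no zeros,
and~$(R-\beta)\, \D \geq 0$.
\item[{\bf{(B)}}] The function~$R + \beta = \sigma^{-1} \int^u \sigma \im V$ has no zeros,
and~$(R+\beta)\, \D \geq 0$.
\end{itemize}
\end{Thm}
\begin{proof}
The constraint~\eqref{constraint} holds by assumption. Inserting it into~\eqref{Ddef}, we get
\[ 2 \D = (R - \beta)\, \delta_+ - (R + \beta)\, \delta_- \:. \]
In case~{\bf{(A)}} we have~$\delta_-=0$, and so~$(R-\beta)^2\, \delta_+ = 2\, (R-\beta)\, \D \geq 0$.
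In case~{\bf{(B)}} we have~$\delta_+=0$, and so~$(R+\beta)^2\, \delta_- = -2\, (R+\beta)\, \D \leq 0$.
Either way, Proposition~\ref{prpdisk} applies.
\end{proof}

\end{document}
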